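\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Exact Hausdorff measure]{Exact Hausdorff measure of the set of matrices that are not $\psi$-approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a positive function such that $q^n\psi(q)^m$ decreases to zero, and let $\Bad(\psi)$ be the set of real $m\times n$ matrices that are not $\psi$-approximable. Simmons found $\HH^f(\Bad(\psi))$ for dimension functions $f$ on either side of a logarithmic threshold, and left the threshold case open. We give a necessary and sufficient condition that covers every $f$.

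In the first part we study a diagonal flow on the space of lattices with a sequence of small holes. We show that the probability of survival is almost independent of the starting point, uniformly in time. In the second part we deduce the identity
\[
\HH^f(B_\psi)=\liminf_{\rho\to0}\frac{f(\rho)}{\rho^{mn}}\,\HH^{mn}\big(B_\psi(\rho^{-m/(m+n)})\big),
\]
valid when $q^n\psi(q)^m$ is small. Here $B_\psi$ and $B_\psi(Q)$ consist of the matrices modulo $1$ that have no $\psi$-approximation at all, and none with $\|q\|\le Q$, respectively. We also evaluate the last factor for a class of functions containing Simmons's example, and find that the measure of $\Bad(\psi)$ at his critical exponent is infinite and $\sigma$-finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m,n\ge1$, $d=m+n$ and $D=mn$. Fix norms on $\R^m$ and $\R^n$, whose unit balls have volumes $v_m$ and $v_n$. Given $\psi:(0,\infty)\to(0,\infty)$, a real $m\times n$ matrix $A$ is called \emph{$\psi$-approximable} if
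\begin{equation}\label{eq:approx}
\|Aq-p\|\le\psi(\|q\|),\qquad (p,q)\in\Z^m\times(\Z^n\setminus\{0\}),
\end{equation}
has infinitely many solutions. The remaining matrices form the set $\Bad(\psi)$. We assume throughout that
\[
\kappa(q):=q^n\psi(q)^m\quad\text{is nonincreasing and tends to }0,
\]
and we put
\[
F_\psi(Q):=\sum_{1\le q\le Q}\frac{\kappa(q)}q,\qquad \eta:=\frac{n\,v_mv_n}{2\zeta(d)}.
\]

By the Khintchine--Groshev theorem, $\Bad(\psi)$ is Lebesgue null exactly when $F_\psi$ is unbounded. It always has Hausdorff dimension $D$, because it contains the badly approximable matrices \cite{Sch69}. Its size must therefore be measured by general Hausdorff measures $\HH^f$. For the $\psi$-approximable matrices there is a zero--infinity law, due to Jarn\'ik and to Dickinson and Velani \cite{DV}. Simmons \cite[Question 2]{Sim} asked for the value of $\HH^f(\Bad(\psi))$. His work followed the dimension estimates of Kurzweil \cite{Ku}, Hensley \cite{He}, and Broderick and Kleinbock \cite{BK} for constant $\kappa$. For unbounded $F_\psi$ he proved that
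\begin{equation}\label{eq:simmons}
\HH^f(\Bad(\psi))=\begin{cases}0&\text{if }L<\eta,\\ \infty&\text{if }L>\eta,\end{cases}
\qquad L:=\liminf_{\rho\to0}\frac{\log(f(\rho)/\rho^D)}{F_\psi(\rho^{-m/d})},
\end{equation}
and he recorded the case $L=\eta$ as unknown. This case contains every candidate for an exact dimension function. In his example
\begin{equation}\label{eq:example}
\kappa(q)=\frac{\gamma}{\log\max(2,q)},\qquad f_s(\rho)=\rho^D|\log\rho|^s,
\end{equation}
it is the exponent $s=\gamma\eta$. To our knowledge it has remained open even for $m=n=1$.

We decide this case by computing the Hausdorff measure exactly. Let $\T$ be the torus of matrices modulo integer matrices. Let $B_\psi\subset\T$ be the set on which \eqref{eq:approx} has no solution, and $B_\psi(Q)$ the set on which it has none with $\|q\|\le Q$. Write $V_\psi(Q)$ for the Lebesgue measure of $B_\psi(Q)$. Our main result, Theorem~\ref{thm:main}, says that if $\sup\kappa$ is below a constant depending only on the norms, then
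\begin{equation}\label{eq:main}
\HH^f(B_\psi)=\frac1{c_D}\liminf_{\rho\to0}\frac{f(\rho)}{\rho^D}\,V_\psi(\rho^{-m/d})
\end{equation}
for every dimension function $f$. Here $c_D$ is the volume of a Euclidean ball of diameter $1$ in $\R^D$. This is a sharp form of the heuristic by which Simmons arrived at \eqref{eq:simmons}. It yields a necessary and sufficient condition for $\HH^f(\Bad(\psi))=\infty$, and an exact dimension function, for every $\psi$ (Theorem~\ref{thm:law}).

The condition takes a closed form if
\begin{equation}\label{eq:sum}
\sum_{q\ge3}\frac{\kappa(q)^2\log\log q}{q}<\infty,
\end{equation}
for instance if $\kappa(q)=O((\log q)^{-c})$ with $c>1/2$. Then
\[
\HH^f(\Bad(\psi))=\begin{cases}0&\text{if }\displaystyle\liminf_{\rho\to0}f(\rho)\rho^{-D}e^{-\eta F_\psi(\rho^{-m/d})}=0,\\ \infty&\text{otherwise.}\end{cases}
\]
Without \eqref{eq:sum} our criterion is still necessary and sufficient, but it involves $V_\psi$, for which we do not obtain a closed formula.

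The plan of the proof comes from Tryniecki, Urba\'nski and Zdunik \cite{TUZ}, who continued \cite{UZ} and studied continued fractions with partial quotients at most $N$. They read the Hausdorff measure off the largest small-scale density of a natural measure. To bound that density, they perturb a transfer operator with a spectral gap and show that the measure is close to Lebesgue measure on all cylinders at once. The resulting error is of order $(\log N)/N$. In our problem the hole shrinks with the scale, so the corresponding error disappears in the limit. This is why \eqref{eq:main} is an identity.

We have no Gauss map, and the hole changes with time. Part~\ref{part:1} supplies the missing operator theory on the space of lattices, in the setting of Dani's correspondence \cite{Da}. The spectral gap there exploits the noncommutation of the stable and unstable directions, a mechanism known from the work of Dolgopyat \cite{Do} and Tsujii \cite{Ts}. The holes are treated by a cluster expansion of the kind used in statistical mechanics. Part~\ref{part:2} returns to matrices.

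\section{Preliminaries}

\subsection{Matrices and lattices. Notation}
We identify the space of matrices with Euclidean $\R^D$. Lebesgue measure is written $|\cdot|$, and $N(E,r)$ is the open $r$-neighbourhood of $E$. A \emph{dimension function} is a nondecreasing $f:(0,\infty)\to(0,\infty)$ with $f(0^+)=0$. The measure $\HH^f$ is defined through sums $\sum f(\operatorname{diam}U_i)$, so that $\HH^D=c_D^{-1}|\cdot|$. The definition through radii of balls in \cite{Sim} gives a measure within constant factors of this one.

Let $G=\mathrm{SL}_d(\R)$. Let $X=G/\mathrm{SL}_d(\Z)$ be the space of unimodular lattices, with Haar probability measure $\nu$. We give $\R^d=\R^m\times\R^n$ the norm $\|(x,y)\|=\max(\|x\|,\|y\|)$, and write $\lambda_1(\Lambda)$ for the length of a shortest nonzero vector of $\Lambda$. For a large integer $R$, to be fixed in Section~\ref{sec:gap}, put
\[
u_A=\begin{pmatrix}I&A\\0&I\end{pmatrix},\quad a=\begin{pmatrix}R^{n/d}I&0\\0&R^{-m/d}I\end{pmatrix},\quad b=R^{m/d},\quad \Lambda_k(A)=a^ku_A\Z^d.
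\]
Then $au_Aa^{-1}=u_{RA}$. The vector $(x,y)=a^ku_A(-p,q)$ satisfies
\[
\|y\|=b^{-k}\|q\|,\qquad \|x\|^m\|y\|^n=\|Aq-p\|^m\|q\|^n.
\]
Once $R$ is fixed, the constants $C,c>0$ depend only on $m$, $n$, the norms and $R$.

We use two consequences of Minkowski's second theorem. Suppose that $\lambda_1(\Lambda)\ge\lambda$, where $\lambda\le1$.
\begin{itemize}
\item[(G1)] The lattice $\Lambda$ has $O(\lambda^{1-d})$ points in any fixed bounded set.
\item[(G2)] It has a basis of vectors of length $O(\lambda^{1-d})$. Hence $\gamma\mapsto\gamma\Lambda$ is injective on $\{\gamma\in G:\|\gamma-I\|\le c\lambda^d\}$.
\end{itemize}

\subsection{Mixing and mean values}
For $g\in G$ and $Y\in\mathfrak{sl}_d(\R)$, put $T_gf(\Lambda)=f(g\Lambda)$ and $\partial_Y=\frac{d}{ds}T_{\exp sY}|_{s=0}$. The operators $\partial_Y$ are skew-symmetric in $L^2(\nu)$, and
\begin{equation}\label{eq:comm}
\partial_YT_g=T_g\partial_{\Ad(g)Y},\qquad[\partial_Y,\partial_{Y'}]=\partial_{[Y',Y]}.
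\end{equation}
Let $W^k$ be the $L^2$-Sobolev space of order $k$ defined by these derivatives. Put $W=W^1$ and $\Pi f=\int f\,d\nu$.

\begin{fact}[\cite{KM96,KM99}]\label{fact:mix}
There are $k,C,c>0$ such that $|\langle T_gf,f\rangle|\le C\|g\|^{-c}\|f\|_{W^k}^2$ for all $g\in G$ and all smooth vectors $f$ with $\Pi f=0$.
\end{fact}

Mollifying $f\in W$ at scale $r$ changes it by $O(r\|f\|_W)$ in $L^2$, and gives a function of $W^k$-norm $O(r^{-k}\|f\|_2)$. Therefore
\begin{equation}\label{eq:mix}
\sup\{|\langle T_gf,f\rangle|:\Pi f=0,\ \|f\|_W\le1\}\to0\quad\text{as }g\to\infty.
\end{equation}

\begin{fact}\label{fact:mean}
For integrable $F$, the sum of $F$ over the primitive vectors of $\Lambda$ has $\nu$-mean $\zeta(d)^{-1}\int F$. If $S$ is Borel and $S'$ is convex and symmetric, then the mean number of pairs of primitive vectors $v\in S$, $w\in S'$ with $w\ne\pm v$ is at most $|S||S'|$.
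\end{fact}

The first statement is Siegel's formula \cite{Sie}. For $d\ge3$ the second follows from the mean value formula for linearly independent pairs \cite{Ro}. For $d=2$ one unfolds the sum over $v$, as in \cite{Sch60}. Among lattices having $v$ as a primitive vector, the mean number of points of $S'$ on the line $\det(v,\cdot)=k\ne0$ is the length of that chord of $S'$ times the spacing of the lines. The chords shorten as $|k|$ grows, so the sum over $k\neq0$ is at most $|S'|$.

\subsection{A density lemma for general Hausdorff measures}
The next lemma plays the role that the density theorem plays in \cite{TUZ}.

\begin{lemma}\label{lem:density}
Let $B\subset\T$ be Borel, let $\mu$ be a probability measure with $\mu(B)=1$, and let $v(\rho)>0$ be nondecreasing. Suppose that, as $\rho\to0$,
\begin{itemize}
\item[(a)] $v(2\rho)/v(\rho)\to1$;
\item[(b)] $\mu(E)\le(1+o(1))\,c_D\rho^D/v(\rho)$, uniformly over Borel sets $E$ of diameter at most $\rho$;
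\item[(c)] $|N(B,\rho)|\le(1+o(1))\,v(\rho)$.
\end{itemize}
Let $f$ be a dimension function and $\ell=c_D^{-1}\liminf_{\rho\to0}f(\rho)\rho^{-D}v(\rho)$. Then $\HH^f(B)=\ell$, and $\HH^f(E)\ge\ell\mu(E)$ for every Borel set $E$.
\end{lemma}

\begin{proof}
By (a) and (b), $\mu$ has no atoms. If $0\le\ell'<\ell$, then (b) gives $f(\operatorname{diam}U)\ge\ell'\mu(U)$ for all small closed sets $U$. This proves the lower bounds.

For the upper bound we may assume $\ell<\infty$. By (c), $B$ is covered by $O(v(\rho)\rho^{-D})$ sets of diameter at most $\rho$, so $\HH^f(B)<\infty$. Fix $\delta\in(0,1/2)$, and choose $\tau\in(0,1/2)$ with $1-\delta\le(1-\delta/2)(1-\tau)^D$. Put
\[
G_\rho=\{A\in B:\mu(\overline B(A,\rho/2))\ge(1-\delta)c_D\rho^D/v(\rho)\}.
\]
The function
\[
u(A)=\frac{v(\rho)\,\mu(\overline B(A,(1-\tau)\rho/2))}{c_D(1-\tau)^D\rho^D}
\]
has integral $v(\rho)$, vanishes outside $N(B,\rho)$, and is at most $1+o(1)$. By (c), the subset of $N(B,\rho)$ on which $u<1-\delta/2$ has measure $o(v(\rho))$. This subset contains $N(B\setminus G_\rho,\tau\rho/2)$. Taking a maximal $\tau\rho$-separated subset of $B\setminus G_\rho$, we cover that set by $o(v(\rho)\rho^{-D})$ sets of diameter at most $\rho$.

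Choose $\rho_i\to0$ realizing $\ell$, so fast that the $f$-sums of these covers form a convergent series. Then $\HH^f$-almost every $A\in B$ lies in $G_{\rho_i}$ for all large $i$. Such an $A$ is the centre of arbitrarily small closed balls $U$ with
\[
f(\operatorname{diam}U)\le\frac{\ell+\delta}{1-\delta}\,\mu(U).
\]
By the Vitali covering theorem for Radon measures \cite[Theorem 2.8]{Ma}, applied to $\HH^f|_B$, a disjoint family of such balls, as small as we wish, covers $\HH^f$-almost all of $B$. Hence $\HH^f(B)\le(\ell+\delta)/(1-\delta)$, and we let $\delta\to0$.
\end{proof}

\part{Survival probabilities on the space of lattices}\label{part:1}

\section{The unperturbed operator: Spectral gap}\label{sec:gap}

Fix a smooth probability density $\varphi_0$ supported in $[-1,1]$. For a matrix $\xi$ put $\varphi(\xi)=\prod_{i,j}\varphi_0(\xi_{ij})$, and define
\[
Pf(\Lambda)=\int\varphi(\xi)f(au_\xi\Lambda)\,d\xi.
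\]

\begin{prop}\label{prop:gap}
$\|P-\Pi\|_{W\to W}\to0$ as $R\to\infty$.
\end{prop}

\begin{proof}
By density it suffices to consider smooth vectors $f$ with $\Pi f=0$ and $\|f\|_W\le1$. Put $w=T_af$. In this proof $o(1)$ and $O(1)$ refer to $L^2$-norms as $R\to\infty$, uniformly in $f$.

Write $\mathfrak{sl}_d=\mathfrak u^-\oplus\mathfrak z\oplus\mathfrak u^+$ for the decomposition into lower, diagonal and upper blocks. The map $\Ad(a)$ acts on the summands by $R^{-1}$, $1$ and $R$. Thus $\partial_Fw=o(1)$ for $F\in\mathfrak u^-$, and $\partial_Yw=O(1)$ for $Y\in\mathfrak z$.

\smallskip
\textbf{Step 1.} The expanding directions. Let $E\in\mathfrak u^+$ be a matrix unit. For $\theta\in L^1(\R)$ put $M_E(\theta)=\int\theta(s)T_{\exp sE}\,ds$. We have $\langle T_{\exp sE}w,w\rangle=\langle T_{\exp sRE}f,f\rangle$. So \eqref{eq:mix} and dominated convergence give, for $\theta\in C_c^\infty(\R)$,
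\begin{equation}\label{eq:step1}
M_E(\theta)w=o(1),\qquad M_E(\theta)\partial_Ew=-M_E(\theta')w=o(1).
\end{equation}

\textbf{Step 2.} The neutral directions. Let $F\in\mathfrak u^-$ be a matrix unit and $Y=[E,F]$. Then $[E,Y]=\epsilon E$ with $\epsilon\in\{0,-2\}$, and $[Y,F]\in\mathfrak u^-$. We claim that
\begin{equation}\label{eq:step2}
M_E(\theta)\partial_Yw=o(1).
\end{equation}
Write $M=M_E$ and let $\chi\in C_c^\infty(\R)$. By \eqref{eq:comm},
\begin{align*}
\partial_FM(\chi)w&=M(\chi)\partial_Fw+M(s\chi)\partial_Yw+\tfrac\epsilon2M(s^2\chi)\partial_Ew=M(s\chi)\partial_Yw+o(1),\\
\partial_YM(\chi)w&=M(\chi)\partial_Yw+\epsilon M(s\chi)\partial_Ew=O(1).
\end{align*}
By skew-symmetry,
\[
\langle\partial_FM(\chi)w,\partial_Yw\rangle=\langle\partial_YM(\chi)w,\partial_Fw\rangle-\langle M(\chi)w,\partial_{[Y,F]}w\rangle=o(1).
\]
Hence $\langle M(\Psi)\partial_Yw,\partial_Yw\rangle=o(1)$ whenever $\Psi=s\chi$. Such functions are dense in $L^1(\R)$, and $\|M(\Psi)\|\le\|\Psi\|_1$, so the same holds for every $\Psi\in L^1(\R)$. Choosing $\Psi$ with $M(\Psi)=M(\theta)^*M(\theta)$ proves \eqref{eq:step2}.

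\smallskip
\textbf{Step 3.} Conclusion. We have $Pf=\prod_EM_E(\varphi_0)\,w=o(1)$, the product being over the matrix units of $\mathfrak u^+$. For any $Y$,
\[
\partial_YPf=\int\varphi(\xi)\,T_{u_\xi}\partial_{\Ad(u_\xi)Y}w\,d\xi.
\]
The matrix units of $\mathfrak u^\pm$ and the brackets $[E,F]$ span $\mathfrak{sl}_d$. Expand $\Ad(u_\xi)Y$ in these elements, with coefficients polynomial in $\xi$. Then $\partial_YPf$ becomes a finite sum of terms $\prod_EM_E(\theta_E)\,\partial_{Y'}w$, where $Y'$ is one of the spanning elements and the $\theta_E\in C_c^\infty(\R)$ do not depend on $R$. The operators $M_E(\theta_E)$ are bounded and commute. So each term is $o(1)$, by \eqref{eq:step1}, by \eqref{eq:step2}, or because $Y'\in\mathfrak u^-$.
\end{proof}

Put $\sigma=1/(64d)$, and let $\BB=[L^2,W]_\sigma$ be the complex interpolation space. We have $\|1\|_\BB=1$ and $\|f\|_2\le\|f\|_\BB$. Every operator $L$ bounded on $L^2$ and on $W$ satisfies $\|L\|_\BB\le\|L\|_{L^2}^{1-\sigma}\|L\|_W^\sigma$; see \cite{BL}. Since $\|P-\Pi\|_{L^2}\le1$, we can now fix an integer $R\ge16^{64d}$ such that
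\begin{equation}\label{eq:gap}
\|P-\Pi\|_\BB\le1/8.
\end{equation}

\section{The holes and the perturbed operators}

From now on $\kappa_*>0$ is a constant that will be decreased finitely many times. Fix Lipschitz functions $\beta,\omega:[0,\infty)\to[0,1]$ as follows. The function $\beta$ equals $1$ on $[1,b]$ and vanishes outside $[1/2,2b]$. The function $\omega$ equals $1$ on $[1,\infty)$ and vanishes on $[0,1/2]$. For a number $\kappa\in(0,\kappa_*]$ define
\begin{align*}
\theta_\kappa(x,y)&=\beta(\|y\|)\,\one_{\{\|x\|^m\|y\|^n\le\kappa\}},\\
h_\kappa(\Lambda)&=\omega\big(\kappa^{-1/d}\lambda_1(\Lambda)\big)\Big(1-\prod_{\pm v}(1-\theta_\kappa(v))\Big).
\end{align*}
The product is over the pairs of primitive vectors of $\Lambda$. Put
\[
\osc_rh(\Lambda)=\sup\{|h(\gamma\Lambda)-h(\Lambda)|:\gamma\in G,\ \|\gamma-I\|\le r\}.
\]

\begin{lemma}\label{lem:holes}
For every $\Lambda\in X$, $k\ge0$, $r>0$ and every unit cube $J\subset\R^D$,
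\[
\int_Jh_\kappa(a^ku_A\Lambda)\,dA\le C\kappa^{1/d},\qquad\int_J\osc_rh_\kappa(a^ku_A\Lambda)\,dA\le Cr/\kappa.
\]
\end{lemma}

\begin{proof}
Cutting $J$ into cubes of side $R^{-k}$ and changing $\Lambda$, we reduce to $k=0$ and $J=[0,1]^D$. We may assume that $r$ is small. Both integrands vanish unless $\lambda_1(\Lambda)\ge c\kappa^{1/d}$. Only vectors $v=(x,y)$ in a fixed bounded set and with $\|y\|\ge1/4$ contribute. By (G1) there are $O(\kappa^{1/d-1})$ of them.

For each such vector, the map $A\mapsto x+Ay$ sends Lebesgue measure on $J$ to a measure of bounded density on $\R^m$. So $\int_J\theta_\kappa(u_Av)\,dA\le C\kappa$, which gives the first bound. If $\|\gamma-I\|\le r$, then $|\theta_\kappa(\gamma u_Av)-\theta_\kappa(u_Av)|\le Cr$ unless $\|x+Ay\|$ is within $Cr$ of $(\kappa\|y\|^{-n})^{1/m}$. These exceptional $A$ have measure $O(r)$. The factor containing $\omega$ changes by $O(r)$. Summing over $v$ gives the second bound.
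\end{proof}

Let $\xi_0,\xi_1,\dots$ be independent random matrices with density $\varphi$. The random matrix $A=\sum_{i\ge0}R^{-i}\xi_i$ has a smooth density $\Phi$, and $|A_{ij}|<2$. Let $(\kappa_k)_{k\ge0}$ be any sequence in $(0,\bar\kappa]$, where $\bar\kappa\le\kappa_*$, and write $h_k=h_{\kappa_k}$. Define
\[
g_{j,t}(\Lambda)=\int\Phi(A)\prod_{k=j}^{t-1}\big(1-h_k(a^{k-j}u_A\Lambda)\big)\,dA,\qquad Z_{j,t}=\Pi g_{j,t}.
\]
For $j\ge t$ both are equal to $1$. The following proposition writes the evolution of these functions as a small perturbation of $P$.

\begin{prop}\label{prop:renewal}
Put $\varepsilon=C\bar\kappa^{1/(8d)}$, with a suitable constant $C$. There are operators $\WW^t_{j,\ell}$ on $\BB$, for $0\le j<t$ and $\ell\ge2$, such that $\|\WW^t_{j,\ell}\|_\BB\le\varepsilon4^{-\ell}$ and
\begin{equation}\label{eq:renewal}
g_{j,t}=Pg_{j+1,t}+\sum_{\ell\ge2}\WW^t_{j,\ell}\,g_{j+\ell,t}.
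\end{equation}
The operator $\WW^t_{j,\ell}$ is the same for all $t\ge j+\ell$. In particular $g_{j,t}\in\BB$.
\end{prop}

\begin{proof}
We may take $j=0$, and we replace $h_k$ by $0$ for $k\ge t$. Put
\[
\FF_k=\sigma(\xi_0,\dots,\xi_{k-1}),\quad A^{(k)}=\sum_{i<k}R^{-i}\xi_i,\quad\Lambda^{(k)}=a^ku_{A^{(k)}}\Lambda,\quad H_k=h_k(a^ku_A\Lambda).
\]
Then $a^ku_A\Lambda=u_{A'}\Lambda^{(k)}$, where $A'$ has density $\Phi$ and is independent of $\FF_k$.

\smallskip
\textbf{Step 1.} Approximation of the holes. For $k<t$, let $l(k)$ be the least integer with $R^{-l(k)}\le\kappa_k^2$. It is at least $2$ when $\kappa_*$ is small. For $0\le l<l(k)$ put $h_k^l=0$. For $l\ge l(k)$ let $h^l_k$ be the mollification of $h_k$ by a probability density on $G$ at scale $R^{-l}$. Its first derivatives are $O(R^l)$. For $k\ge t$ put $h^l_k=0$. Define
\[
H_k^l=h_k^l(a^ku_{A^{(k+l)}}\Lambda),\qquad\Delta_{k,0}=1,\qquad\Delta_{k,l}=H_k^{l-1}-H_k^l\quad(l\ge1).
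\]
Note that $\Delta_{k,l}$ is $\FF_{k+l}$-measurable.

For $l\ge l(k)$ we have $|H^l_k-H_k|\le\osc_{CR^{-l}}h_k(a^ku_A\Lambda)$. By Lemma~\ref{lem:holes},
\[
\E(|H_k^l-H_k|\mid\FF_k)\le CR^{-l}/\kappa_k\le CR^{-l/2},\qquad\E(H_k\mid\FF_k)\le C\kappa_k^{1/d}\le CR^{-l(k)/(2d)}.
\]
Thus $\E(|\Delta_{k,l}|\mid\FF_k)\le CR^{-l/(2d)}$ for $l\ge l(k)$, while $\Delta_{k,l}=0$ for $1\le l<l(k)$. Consequently
\begin{equation}\label{eq:Delta}
\E(|\Delta_{k,l}|\mid\FF_k)\le\delta R^{-l/(4d)}\quad(l\ge1),\qquad\delta:=C\bar\kappa^{1/(2d)}\le1.
\end{equation}
Moreover $1-H_k=\sum_{l\ge0}\Delta_{k,l}$, with absolute convergence almost surely.

\smallskip
\textbf{Step 2.} The expansion. Expand $\prod_k(1-H_k)$ as the sum of the products $\prod_k\Delta_{k,l_k}$ over all sequences $(l_k)$. Call an integer $i\ge1$ a \emph{cut} of the sequence if $k+l_k\le i$ for all $k<i$. Grouping the sequences by their first cut $\ell$, we get
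\begin{equation}\label{eq:expansion}
\prod_k(1-H_k)=\sum_{\ell\ge1}w_\ell\prod_{k\ge\ell}(1-H_k).
\end{equation}
Here $w_\ell$ is the sum of $\prod_{k<\ell}\Delta_{k,l_k}$ over those $(l_0,\dots,l_{\ell-1})$ whose first cut is $\ell$. It is $\FF_\ell$-measurable, it involves only $h_0,\dots,h_{\ell-1}$, and $w_1=1$. By inclusion--exclusion over the cuts,
\begin{equation}\label{eq:incl}
w_\ell=\sum_{S\subset\{1,\dots,\ell-1\}}(-1)^{\#S}\prod_{k<\ell}\big(1-H_k^{\,i_S(k)-k}\big),
\end{equation}
where $i_S(k)$ is the least element of $S\cup\{\ell\}$ greater than $k$. In particular $|w_\ell|\le2^\ell$.

\smallskip
\textbf{Step 3.} We claim that
\begin{equation}\label{eq:w}
\E w_\ell^2\le16^\ell\,\delta R^{-\ell/(8d)}\qquad(\ell\ge2).
\end{equation}
Take further independent variables $U_0,U_1,\dots$, uniform on $[0,1]$. Replace each $H^l_k$ by $\one_{\{U_k<H_k^l\}}$, and denote the resulting quantities by $\tilde\Delta_{k,l}$ and $\tilde w_\ell$. Each term of \eqref{eq:incl} has one factor for each $k$, so $w_\ell$ is the average of $\tilde w_\ell$ over the $U_k$. Hence $\E w_\ell^2\le4^\ell\,\mathbb P(\tilde w_\ell\ne0)$.

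Suppose that $\tilde w_\ell\neq0$. Then each of $1,\dots,\ell-1$ is interior to an interval $[k,k+l]\subset[0,\ell]$ with $\tilde\Delta_{k,l}\ne0$. These intervals cover $[0,\ell]$. Taking every other interval of a minimal subcover, we find a subfamily with disjoint interiors and total length at least $\ell/2$.

There are at most $3^\ell$ possible subfamilies. The conditional probability of $\tilde\Delta_{k,l}\ne0$, given $\FF_k$ and $U_0,\dots,U_{k-1}$, equals the left side of \eqref{eq:Delta}. By successive conditioning, each subfamily occurs with probability at most $\delta R^{-\ell/(8d)}$. This proves \eqref{eq:w}.

\smallskip
\textbf{Step 4.} The operators. Put $\WW^t_{0,\ell}f(\Lambda)=\E\big(w_\ell f(\Lambda^{(\ell)})\big)$. By \eqref{eq:w} we may take expectations in \eqref{eq:expansion} term by term, and this gives \eqref{eq:renewal} pointwise. The Cauchy--Schwarz inequality and the invariance of $\nu$ yield
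\[
\|\WW^t_{0,\ell}\|_{L^2}\le\delta^{1/2}4^\ell R^{-\ell/(16d)}.
\]
We have $\|\Ad(a^ku_B)\|\le CR^k$ for bounded $B$. So, by \eqref{eq:incl}, the first derivatives of $w_\ell$ with respect to $\Lambda$ are $O(\ell2^\ell R^\ell)$, and
\[
\|\WW^t_{0,\ell}\|_W\le C(4R)^\ell.
\]
Interpolation gives $\|\WW^t_{0,\ell}\|_\BB\le C\delta^{1/4}4^\ell R^{-\ell/(64d)}\le C\delta^{1/4}4^{-\ell}$. Finally $g_{j,t}\in\BB$ follows by downward induction on $j$.
\end{proof}

\section{Survival probabilities: Uniform estimates}

To pass from $L^2$ to individual lattices we need the following bound.

\begin{lemma}\label{lem:holder}
For $\Lambda\in X$ and $\gamma\in G$,
\[
|g_{0,t}(\gamma\Lambda)-g_{0,t}(\Lambda)|\le Ct\,\|\gamma-I\|^{1/(d+1)}.
\]
\end{lemma}

\begin{proof}
We may assume that $t\ge1$ and that $r=\|\gamma-I\|$ is small. For $A\in[-3,3]^D$ write
\[
u_A\gamma=p(A)u_{\tau(A)},\qquad\tau(A)=(\gamma_{11}+A\gamma_{21})^{-1}(\gamma_{12}+A\gamma_{22}),
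\]
where $p(A)$ is block lower triangular. Then $\tau-\mathrm{id}$ is $O(r)$ in the $C^1$-norm, and $\|a^kp(A)a^{-k}-I\|\le Cr$ for all $k\ge0$. By the two bounds of Lemma~\ref{lem:holes},
\[
\int\Phi(A)\,|h_k(a^ku_A\gamma\Lambda)-h_k(a^ku_{\tau(A)}\Lambda)|\,dA\le C\min(\kappa_k^{1/d},r/\kappa_k)\le Cr^{1/(d+1)}.
\]
Sum over $k<t$. The change of variable $A\mapsto\tau(A)$ causes a further error $O(r)$, because $\Phi$ is smooth.
\end{proof}

We can now prove the main result of Part~\ref{part:1}. Its last item corresponds to the comparison of conformal and Lebesgue measures in \cite{TUZ}.

\begin{theorem}\label{thm:core}
If $\kappa_*$ is small enough, then the following statements hold.
\begin{enumerate}
\item For $0\le j\le t$,
\[
1-3\varepsilon\le\frac{Z_{j,t+1}}{Z_{j,t}}\le1,\qquad\Big|\frac{Z_{j,t+1}}{Z_{j,t}}-\frac{Z_{0,t+1}}{Z_{0,t}}\Big|\le2\varepsilon\Big(\frac23\Big)^{t-j}.
\]
\item $Z_{j+1,t}/Z_{j,t}=1+O(\varepsilon)$, and this ratio has a positive limit as $t\to\infty$.
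\item If $\lambda_1(\Lambda)\ge\bar\kappa^3$, then for all $j$ and $t$,
\[
\Big|\frac{g_{j,t}(\Lambda)}{Z_{j,t}}-1\Big|\le C\bar\kappa^{1/d}\log(1/\bar\kappa).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We assume $\varepsilon\le1/12$, and write $\|\cdot\|$ for the norm of $\BB$. Suppose inductively that $Z_{0,t}>0$, and put
\[
z=Z_{0,t+1}/Z_{0,t}\in[0,1],\qquad f_j=g_{j,t+1}-zg_{j,t},\qquad N=\max_{0\le j\le t}2^{t-j}\|f_j\|.
\]
For $j<t$, Proposition~\ref{prop:renewal} gives
\[
\|f_j-Pf_{j+1}\|\le\sum_{\ell=2}^{t-j}\varepsilon4^{-\ell}\|f_{j+\ell}\|+2\sum_{\ell>t-j}\varepsilon4^{-\ell}\le\varepsilon(N+1)2^{j-t}.
\]
Since $\Pi f_0=0$ and $\Pi P=\Pi$, summation gives
\begin{equation}\label{eq:means}
|\Pi f_j|\le\varepsilon(N+1)2^{j-t}\qquad(0\le j\le t).
\end{equation}
Together with \eqref{eq:gap}, these two bounds show that
\[
2^{t-j}\|f_j\|\le3\varepsilon(N+1)+N/4\qquad(j<t).
\]
Also $\|g_{t,t+1}-1\|\le\varepsilon$. So \eqref{eq:means} gives $1-z\le\varepsilon(N+2)$ and $\|f_t\|\le\varepsilon(N+3)$. It follows that $N\le3\varepsilon(N+1)+N/4$, whence $N\le6\varepsilon$ and $1-z\le3\varepsilon$. In particular $Z_{0,t+1}>0$.

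The same argument applies to every tail of the sequence $(\kappa_k)$. This proves the first part of (1), and shows that $Z_{j,t}\ge(3/4)^{t-j}$. Dividing \eqref{eq:means} by $Z_{j,t}$ gives the second part. To get (2), write $Z_{j,t}$ and $Z_{j+1,t}$ as products of consecutive ratios, and apply (1) to the tail starting at $j$.

It suffices to prove (3) for $j=0$. We have shown that $\|f_0\|_2\le2^{-t}$. Put $\lambda=\bar\kappa^3$ and $r=c\lambda^d2^{-t/d^2}$. By (G2), the set $\{\gamma\Lambda:\|\gamma-I\|\le r\}$ has measure at least $cr^{d^2}$. Averaging $f_0$ over it and using Lemma~\ref{lem:holder}, we obtain
\[
|f_0(\Lambda)|\le Cr^{-d^2/2}2^{-t}+C(t+1)r^{1/(d+1)}\le C\lambda^{-d^3}(t+1)2^{-t/(2d^3)}.
\]
Divide by $Z_{0,t+1}\ge(1-3\varepsilon)^{t+1}$. If $\kappa_*$ is small enough, we get
\[
\Big|\frac{g_{0,t+1}(\Lambda)}{Z_{0,t+1}}-\frac{g_{0,t}(\Lambda)}{Z_{0,t}}\Big|\le C\lambda^{-d^3}2^{-t/(4d^3)}.
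\]
For a suitable $t_0=O(\log(1/\bar\kappa))$, the sum of these bounds over $t\ge t_0$ is at most $\bar\kappa$. For $t\le t_0$, Lemma~\ref{lem:holes} shows that both $g_{0,t}(\Lambda)$ and $Z_{0,t}$ are $1-O(t_0\bar\kappa^{1/d})$. This proves (3).
\end{proof}

\part{Hausdorff measure of the set of non-approximable matrices}\label{part:2}

Until Theorem~\ref{thm:law} we assume that $\sup\kappa\le\kappa_*$. Put $\kappa_0=\kappa_*$ and $B_0=\T$. For $k\ge1$ put $\kappa_k=\kappa(b^k)$ and $B_k=B_\psi(b^k)$. Write $V_k=|B_k|$ and $e_k=\kappa_k^{1/d}$. The quantities $g_{j,t}$ and $Z_{j,t}$ now refer to this sequence. Since $\kappa$ is nonincreasing and $\kappa_*$ is small, the definition of $B_k$ gives
\begin{equation}\label{eq:short}
\lambda_1(\Lambda_k(A))\ge e_k\qquad(A\in B_k).
\end{equation}

\section{The sets $B_s$: Estimates for their neighbourhoods}

Put $K=8\sqrt D$. For each $s$, let $s'$ be the least integer with $R^{s-s'}\le\kappa_s$. Define
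\[
U_s=|N(B_s,KR^{-s})|,\qquad\mathcal E_s=N(B_s,KR^{-s})\cap N(\T\setminus B_s,KR^{-s'}).
\]

\begin{lemma}\label{lem:layer}
If $\kappa_*$ is small enough, then $V_{s+1}\ge V_s/2$ for all $s$. Moreover, as $s\to\infty$,
\[
V_{s+1}/V_s\to1,\qquad|\mathcal E_s|=o(V_s),\qquad U_s/V_s\to1.
\]
\end{lemma}

\begin{proof}
Let $\Delta(p,q)$ be the set of matrices satisfying \eqref{eq:approx} for the given pair. We call it a \emph{hole of step} $k$ if $b^k<\|q\|\le b^{k+1}$; for $k=0$ we allow $0<\|q\|\le b$. At most $U_kR^{Dk}$ cubes of the grid of side $R^{-k}$ meet $B_k$. By \eqref{eq:short} and (G1), each of them meets $O(e_k^{1-d})$ holes of step $k$.

After rescaling by $R^k$, such a hole has the form $\{A:\|x+Ay\|\le r\}$, with $c\le\|y\|\le b$ and $r^m\le C\kappa_k$. Let $\delta\le K$. Within a bounded region, the $\delta$-neighbourhood of this set has measure $O(\kappa_k+\delta)$, and the $\delta$-neighbourhood of its boundary has measure $O(\delta)$. In particular,
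\begin{equation}\label{eq:loss}
V_k-V_{k+1}\le Ce_kU_k.
\end{equation}

Let $A\in\mathcal E_s$. It is within $KR^{-s'}$ of a point $A'\notin B_s$. For some $k<s$, the point $A'$ lies in $B_k$ and in a hole $\Delta$ of step $k$. Since $A$ is within $KR^{-s}$ of $B_s$, which misses $\Delta$, it is also within $KR^{-s}$ of $\partial\Delta$. As $R^{k-s'}\le\kappa_s\le\kappa_k$, we obtain
\begin{equation}\label{eq:layer}
|\mathcal E_s|\le C\sum_{k<s}U_ke_k^{1-d}\min(\kappa_k,R^{k-s})\le C\sum_{k<s}U_ke_k^{1/2}4^{k-s}.
\end{equation}
The last step uses $\min(u,v)\le u^{1-1/(2d)}v^{1/(2d)}$. Clearly $U_s\le V_s+|\mathcal E_s|$.

We prove by induction that $U_s\le2V_s$ and $V_{s+1}\ge V_s/2$. If both hold for all $k<s$, then \eqref{eq:layer} gives
\[
|\mathcal E_s|\le CV_s\sum_{k<s}e_k^{1/2}2^{k-s}.
\]
For small $\kappa_*$ this is at most $V_s$. So $U_s\le2V_s$, and then $V_{s+1}\ge V_s/2$ by \eqref{eq:loss}. The three limits follow from the last display and \eqref{eq:loss}, since $e_k\to0$.
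\end{proof}

\section{Densities: Upper bound}

For $E\subset\T$ write $E^+=N(E,KR^{-s'}/4)$.

\begin{prop}\label{prop:local}
As $s\to\infty$, uniformly in $T\ge s$ and in Borel sets $E\subset\T$,
\begin{align}
V_T&=(1+o(1))\,V_sZ_{s,T},\label{eq:mult}\\
\frac{|E\cap B_T|}{V_T}&\le(1+o(1))\,\frac{|E^+|}{V_s}.\label{eq:local}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1.} Comparison with the holes of Part~\ref{part:1}. For $i\in\{0,2\}$ put
\[
S^i_j(A)=\prod_{k=j}^{T-1-i}\big(1-h_{k+i}(\Lambda_k(A))\big).
\]
We claim that for $s\ge1$ and every $j$,
\begin{equation}\label{eq:sandwich}
\one_{B_s}S^0_s\le\one_{B_T}\le S^2_j.
\end{equation}
If $A\in B_k\setminus B_{k+1}$, then \eqref{eq:approx} has a primitive solution with $b^k<\|q\|\le b^{k+1}$. By \eqref{eq:short} it follows that $h_k(\Lambda_k(A))=1$. This gives the first inequality. If $h_{k+2}(\Lambda_k(A))>0$, then some $(p,q)$ with $0<\|q\|\le b^{k+2}$ satisfies $\|Aq-p\|^m\|q\|^n\le\kappa_{k+2}\le\kappa(\|q\|)$. So $A\notin B_{k+2}$, which gives the second.

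Let $\Phi_j(A)=R^{Dj}\Phi(R^jA)$. It is supported within distance $KR^{-j}/4$ of the origin. By the definition of $g_{j,t}$,
\begin{equation}\label{eq:conv}
\int_\T(\one_E*\Phi_j)\,S^i_j=\int_Eg_{j+i,T}(\Lambda_j(A))\,dA.
\end{equation}

\textbf{Step 2.} Upper estimates. Suppose that $E\subset N(B_s,KR^{-s}/2)$. For $A\in E^+$ and large $s$, \eqref{eq:short} gives
\[
\lambda_1(\Lambda_{s'}(A))\ge ce_sR^{s-s'}\ge\kappa_s^3.
\]
Apply Theorem~\ref{thm:core} to the tail of the sequence starting at $s$, with $\bar\kappa=\kappa_s$. Since $s'-s=O(\log(1/\kappa_s))$, item (2) gives $Z_{s'+i,T}=(1+o(1))Z_{s,T}$. Moreover $\one_{E^+}*\Phi_{s'}=1$ on $E$. So \eqref{eq:conv} and item (3) yield
\begin{equation}\label{eq:upper}
\int_ES^i_{s'}\le(1+o(1))\,Z_{s,T}\,|E^+|.
\end{equation}
For an arbitrary Borel set $E$, we apply this to $E\cap B_s$ and use \eqref{eq:sandwich}. We get
\begin{equation}\label{eq:upper2}
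|E\cap B_T|\le(1+o(1))\,Z_{s,T}\,|(E\cap B_s)^+|.
\end{equation}
With $E=\T$, Lemma~\ref{lem:layer} now gives the upper bound in \eqref{eq:mult}.

\smallskip
\textbf{Step 3.} Lower estimate. Let $E=N(B_s,KR^{-s}/4)\setminus B_s$. Then $\one_{B_s}\ge\one_{B_s}*\Phi_s-\one_E$, and $S^0_s\le S^0_{s'}$. By \eqref{eq:sandwich} and \eqref{eq:conv},
\[
V_T\ge\int_{B_s}g_{s,T}(\Lambda_s(A))\,dA-\int_ES^0_{s'}.
\]
The first integral is $(1+o(1))V_sZ_{s,T}$, by \eqref{eq:short} and Theorem~\ref{thm:core}(3). The second is $o(V_sZ_{s,T})$, by \eqref{eq:upper} and Lemma~\ref{lem:layer}, because $E^+\subset\mathcal E_s$. This proves \eqref{eq:mult}. Dividing \eqref{eq:upper2} by it gives \eqref{eq:local}.
\end{proof}

\section{Asymptotics of $V_\psi$}

\begin{theorem}\label{thm:V}
If \eqref{eq:sum} holds, then $V_\psi(Q)\,e^{\eta F_\psi(Q)}$ has a positive and finite limit as $Q\to\infty$.
\end{theorem}

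\begin{proof}
By Theorem~\ref{thm:core}(2), for each $s$ the ratio $Z_{s,T}/Z_{0,T}$ has a positive limit as $T\to\infty$. Letting $s\to\infty$ in \eqref{eq:mult}, we see that $V_T/Z_{0,T}$ has a positive limit too. The difference $F_\psi(Q)-\int_1^Q\kappa(q)\,dq/q$ converges, and $V_{T+1}/V_T\to1$. So it suffices to prove the convergence of
\begin{equation}\label{eq:goal}
\log Z_{0,T}+\eta\int_1^{b^T}\kappa(q)\,\frac{dq}q.
\end{equation}

Condition \eqref{eq:sum} implies $\sum\kappa_k^2\log k<\infty$, and hence $\kappa_k=O(k^{-1/2})$. For large $t$ put $j=t-\lceil5\log t\rceil$ and $r_t=\kappa_j^2\log t+t^{-2}$. Then $\sum r_t<\infty$. By Theorem~\ref{thm:core}(1),
\begin{equation}\label{eq:window}
\frac{Z_{0,t+1}}{Z_{0,t}}=\frac{Z_{j,t+1}}{Z_{j,t}}+O(t^{-2}).
\end{equation}
By the invariance of $\nu$, we have $Z_{j,t}=\int\prod_{k=j}^{t-1}(1-h_k(a^k\Lambda))\,d\nu$.

Put $\vartheta_k(v)=\theta_{\kappa_k}(a^kv)$ and $\Theta_{j,t}=1-\prod_{k=j}^{t-1}(1-\vartheta_k)$. Each $\vartheta_k$ is supported in a convex symmetric set of volume $O(\kappa_k)$. By Fact~\ref{fact:mean}, $Z_{j,t}=1-O(\kappa_j\log t)$.

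Deleting the factor $\omega$ changes $h_k$ only at lattices that have a primitive vector shorter than $e_k$, and a second one in the support of $\theta_{\kappa_k}$. By Fact~\ref{fact:mean} these lattices have measure $O(\kappa_k^2)$. Therefore
\[
Z_{j,t}-Z_{j,t+1}=\int\Big(\prod_{\pm v}(1-\Theta_{j,t}(v))-\prod_{\pm v}(1-\Theta_{j,t+1}(v))\Big)d\nu+O(r_t).
\]
By telescoping, the integrand equals
\[
\sum_{\pm v}(\Theta_{j,t+1}-\Theta_{j,t})(v)+O\Big(\sum_{w\ne\pm v}\vartheta_t(v)\sum_{k=j}^t\vartheta_k(w)\Big),
\]
where $v$ and $w$ run over primitive vectors. The error term has mean $O(r_t)$, again by Fact~\ref{fact:mean}. The functions $\vartheta_k$ and $\vartheta_t$ have disjoint supports for $k\le t-2$. So $\Theta_{j,t+1}-\Theta_{j,t}=\Theta_{0,t+1}-\Theta_{0,t}$, and this function has integral $O(\kappa_t)$. Siegel's formula and \eqref{eq:window} now give
\[
\log\frac{Z_{0,t+1}}{Z_{0,t}}=-\frac1{2\zeta(d)}\int_{\R^d}(\Theta_{0,t+1}-\Theta_{0,t})+O(r_t).
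\]
Thus $\log Z_{0,T}+(2\zeta(d))^{-1}\int\Theta_{0,T}$ converges.

Consider the shell $b^k\le\|y\|\le b^{k+1}$, where $1\le k<T$. On it, both $\Theta_{0,T}$ and the indicator of $\{\|x\|\le\psi(\|y\|)\}$ lie between the indicators of $\{\|x\|^m\|y\|^n\le\kappa_{k+1}\}$ and $\{\|x\|^m\|y\|^n\le\kappa_{k-1}\}$. Their integrals over the shell therefore differ by $O(\kappa_{k-1}-\kappa_{k+1})$, which is summable. On each fixed shell $\Theta_{0,T}$ is eventually independent of $T$, and the region $\|y\|>b^T$ contributes $O(\kappa_{T-1})$. Hence
\[
\int\Theta_{0,T}-nv_mv_n\int_1^{b^T}\kappa(q)\,\frac{dq}q
\]
converges, and so does \eqref{eq:goal}.
\end{proof}

\section{Hausdorff measure. Conclusion}

\begin{theorem}[Exact value of the Hausdorff measure]\label{thm:main}
There is $\kappa_*>0$, depending only on $m$, $n$ and the norms, with the following property. If $\kappa(q)=q^n\psi(q)^m$ is nonincreasing, tends to $0$ and is at most $\kappa_*$, then for every dimension function $f$,
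\[
\HH^f(B_\psi)=\frac1{c_D}\liminf_{\rho\to0}\frac{f(\rho)}{\rho^D}\,V_\psi(\rho^{-m/d}).
\]
If this number is positive and finite, then the normalized measure $\HH^f|_{B_\psi}$ is the weak$^*$ limit of normalized Lebesgue measure on $B_\psi(Q)$ as $Q\to\infty$.
\end{theorem}

\begin{proof}
Let $\mu$ be a weak$^*$ limit point of normalized Lebesgue measure on $B_T$ as $T\to\infty$. Put $v(\rho)=V_\psi(\rho^{-m/d})$. We verify the hypotheses of Lemma~\ref{lem:density} for $B=B_\psi$.

Given $\rho$, choose $s$ with $R^{-s-1}<\rho\le R^{-s}$. Then $V_{s+1}\le v(\rho)\le V_s$. So (a) and (c) follow from Lemma~\ref{lem:layer}.

If $\operatorname{diam}E\le\rho$, apply \eqref{eq:local} to the open set $E^+$ and let $T\to\infty$. This gives
\[
\mu(E)\le(1+o(1))\,|(E^+)^+|/V_s.
\]
Since $R^{-s'}\le R\kappa_s\rho$, the set $(E^+)^+$ has diameter at most $(1+o(1))\rho$. The isodiametric inequality now gives (b).

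It remains to see that $\mu(B_\psi)=1$. The measure $\mu$ is carried by each $\overline{B_T}$, and $\overline{B_T}\setminus B_T$ lies in the boundaries of the convex sets $\Delta(p,q)$. These boundaries have dimension at most $D-1$. Since $V_s\ge2^{-s}$, (b) implies that $\mu(E)\le C(\operatorname{diam}E)^{D-1/2}$ for small sets $E$. So the boundaries are $\mu$-null.

Lemma~\ref{lem:density} now gives the formula. If $\ell=\HH^f(B_\psi)$ is positive and finite, then $\HH^f|_{B_\psi}\ge\ell\mu$, and the two measures have the same total mass. So they coincide, and the limit point $\mu$ is unique. We may pass from $Q=b^T$ to arbitrary $Q$ because $V_{T+1}/V_T\to1$.
\end{proof}

We finally drop the assumption that $\kappa$ is small. For $\gamma>0$ put
\[
\psi_\gamma(q)=\min\big(\psi(q),(\gamma q^{-n})^{1/m}\big).
\]

\begin{theorem}[The zero--infinity law]\label{thm:law}
Suppose that $q^n\psi(q)^m$ is nonincreasing and tends to $0$. Let $V=V_{\psi_{\kappa_*}}$, and for a dimension function $f$ put
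\[
\ell=\liminf_{\rho\to0}f(\rho)\rho^{-D}V(\rho^{-m/d}).
\]
\begin{enumerate}
\item If $\ell=0$, then $\HH^f(\Bad(\psi))=0$.
\item If $0<\ell<\infty$, then $\HH^f$ is infinite and $\sigma$-finite on $\Bad(\psi)$. This case occurs for some $f$.
\item If $\ell=\infty$, then $\HH^f$ is not $\sigma$-finite on $\Bad(\psi)$.
\end{enumerate}
If \eqref{eq:sum} holds, then $V(Q)$ may be replaced by $e^{-\eta F_\psi(Q)}$. In particular, in the example \eqref{eq:example}, $\HH^{f_s}(\Bad(\psi))$ is infinite and $\sigma$-finite at the critical exponent $s=\gamma\eta$.
\end{theorem}

\begin{proof}
The set $\Bad(\psi)$ is invariant under integer translations. If $A\in\Bad(\psi)$, then $Aq\notin\Z^m$ for all integer $q\ne0$, since otherwise multiples of $q$ would give infinitely many solutions of \eqref{eq:approx}. So $A\in B_{\psi_\gamma}$ for small $\gamma$. Conversely $B_{\psi_\gamma}\subset\Bad(\psi)$, because $\psi_\gamma(q)=\psi(q)$ for large $q$. Thus, modulo integers, $\Bad(\psi)$ is the union of the sets $B_{\psi_\gamma}$ over $\gamma=\kappa_*/i$, $i\ge1$.

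The sequences $(\kappa_k)$ attached to any two of these functions agree for large $k$. So the numbers $Z_{s,T}$ agree for large $s$. By \eqref{eq:mult}, each ratio $V_{\psi_\gamma}(Q)/V(Q)$ is bounded above and below by positive constants. By Theorem~\ref{thm:main}, the measures $\HH^f(B_{\psi_\gamma})$ are therefore all zero, all positive and finite, or all infinite, according to the value of $\ell$. With periodicity this gives (1) and the first statement of (2).

The function $f(\rho)=\sup_{0<r\le\rho}r^D/V(r^{-m/d})$ is a dimension function. It is comparable to $\rho^D/V(\rho^{-m/d})$, since $V_{s+1}\ge V_s/2$ and $R>2$. Hence it has $0<\ell<\infty$.

Suppose that $\ell=\infty$, and let $\mu$ be the measure from the proof of Theorem~\ref{thm:main} for $\psi_{\kappa_*}$. By Lemma~\ref{lem:density}, every Borel set of finite $\HH^f$-measure is $\mu$-null. This gives (3).

The statement about \eqref{eq:sum} follows from Theorem~\ref{thm:V}, as $F_\psi-F_{\psi_{\kappa_*}}$ is eventually constant. In \eqref{eq:example}, condition \eqref{eq:sum} holds and $F_\psi(Q)=\gamma\log\log Q+O(1)$. So $0<\ell<\infty$ exactly when $s=\gamma\eta$.
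\end{proof}

\end{document}
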